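\documentclass[letterpaper,reqno,12pt]{amsart}
\usepackage[margin=1.2in]{geometry}
\usepackage{amssymb,amsthm,amsmath}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\def\Z{{\mathbb Z}}
\def\Q{{\mathbb Q}}
\def\F{{\mathbb F}}
\def\PP{{\mathbb P}}
\def\sO{\mathcal{O}}
\def\sX{\mathcal{X}}
\def\sL{\mathcal{L}}
\def\m{\mathfrak{m}}
\def\n{\mathfrak{n}}
\def\p{\mathfrak{p}}
\def\q{\mathfrak{q}}
\def\fb{\mathfrak{b}}
\def\fz{\mathfrak{z}}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\Frac}{Frac}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Nm}{Nm}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\hgt}{ht}

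\title[]{Good reduction of endomorphisms of projective spaces via equivariant models}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
An endomorphism of $\PP^1$ over a local field has potential good reduction as soon as it extends to some projective model.
We show that this fails for $\PP^n$ for every $n \geq 2$ and every residue characteristic $p$, and we determine the obstruction.
The Cartier index of a hyperplane on the normalized model is a power of $p$, and every power of $p$ occurs.
The index is one if and only if the extension is flat, if and only if the endomorphism has potential good reduction.
\end{abstract}

\maketitle

\section{Introduction}
Favre and Rivera-Letelier \cite[Th\'eor\`eme E]{frl} proved that, for an endomorphism of $\PP^1$ of degree at least two over a non-archimedean field, three conditions are equivalent: it has potential good reduction, its equilibrium measure has an atom, and its topological entropy is zero.
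In higher dimension, Favre, Truong and Xie \cite{ftx} proved that the entropy is zero whenever the endomorphism extends to a projective model, which may be singular.
On $\PP^1$, such a model therefore exists only for maps with potential good reduction.
The problem treated here is whether the same is true on $\PP^n$.
To our knowledge, it was open over local fields for every $n \geq 2$.

Let $K$ be a non-archimedean local field with ring of integers $O$, uniformizer $\pi$ and residue field $k$ of characteristic $p$.
Let $f$ be an endomorphism of $\PP^n_K$ given by forms of degree $d \geq 2$.
It has \emph{potential good reduction} if, after a finite extension of $K$ and a change of coordinates, it extends to $\PP^n_O$.
An \emph{$f$-model} is a flat projective $O$-scheme with generic fibre $\PP^n_K$ to which $f$ extends as a morphism.
If there is an $f$-model, then after a finite extension of $K$ there is exactly one with reduced special fibre (Proposition \ref{unique}).
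We call it the \emph{normalized} $f$-model.
The \emph{index} of $f$ is the Cartier index of the closure of a hyperplane in this model.
The following theorem answers the problem in the negative and determines all possible values of the obstruction.

\begin{thm}\textup{(Proposition \ref{criterion}, Theorem \ref{if part}, Theorem \ref{only if part})}\label{main}
Let $n \geq 2$ and $N \geq 1$ be integers.
There is an endomorphism of $\PP^n$ over a finite extension of $K$ which admits a model and has index $N$ if and only if $N$ is a power of $p$.

Moreover, an endomorphism admitting a model has potential good reduction if and only if its index is one, if and only if its extension to the normalized model is flat.
\end{thm}

\begin{rmk}
Every power of $p$ occurs for some $d$ prime to $p$, and on a non-empty open set of endomorphisms in the $\pi$-adic topology.
The simplest example is
\[
f=[\,2x_0^2 : 2x_1^2 : x_2^2+x_0x_1\,]
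\]
over $\Q_2$. It extends to a degeneration of $\PP^2$ to $\PP(1,1,4)$.

The canonical metric of an endomorphism with a model is a model metric, so its equilibrium measure is the Dirac mass at one divisorial point (see \cite{cl}).
Hence neither criterion of Favre and Rivera-Letelier extends to $\PP^n$.
We do not decide whether, conversely, such a Dirac mass forces the existence of a model.
\end{rmk}

The examples also show that potential good reduction is not preserved by finite semiconjugacy.
Over $\overline{\F}_p(t)$ they give a non-isotrivial endomorphism of $\PP^n$ with Zariski dense rational periodic points (Corollary \ref{consequences}).
This cannot happen for $n=1$ by Baker \cite{baker}, nor over function fields of characteristic zero by Gauthier and Vigny \cite{gv} (cf. \cite{ch}, \cite{pst}).
It is an analogue of Moret-Bailly's pencil of abelian surfaces \cite{mb}.

Here is an outline of the proof.
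The flatness criterion is a variant of Kunz's theorem.
For the ``if'' direction, we write down endomorphisms of the Cox ring of an explicit degeneration of $\PP^n$.
For the ``only if'' direction, we prove that the normalized model of a polarized endomorphism of any smooth variety has no $\ell$-adic vanishing cycles for large $\ell$ (Theorem \ref{acyclic}).
If it had, the trace map would give a totally invariant component $Z$ of their support.
At a periodic point of $Z$, iterates of $f$ converge to a retraction of the formal neighbourhood.
We show that the closed fibre of this retraction has the expected dimension, and deduce that one of its components lies in $Z$.
This contradicts a computation of degrees.
Applied to the Cox ring, the vanishing rules out stabilizers of order prime to $p$, and these stabilizers measure the index.

In what follows, $X$ is a smooth geometrically connected projective variety of dimension $n \geq 1$ over $K$, and $f\colon X \to X$ is a morphism with $f^*L \simeq L^{d}$ for an ample line bundle $L$ and an integer $d \geq 2$.
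Thus $f$ is finite and flat of degree $d^n$.
We write $e(-)$ for the Hilbert--Samuel multiplicity.

\section{Endomorphisms on models}
This section contains the uniqueness of the normalized model and the criteria for its smoothness.
Proposition \ref{criterion} collects them in the case of projective spaces.

\begin{defn}
A \emph{model} of $X$ is a flat projective $O$-scheme $\sX$ with generic fibre $X$ such that a positive power of $L$ extends to an ample line bundle $\sL$ on $\sX$.
The last condition is automatic for $X=\PP^n$.
It is an \emph{$f$-model} if $f$ extends to a morphism $\sX \to \sX$, which we also denote by $f$.
It is \emph{normalized} if the special fibre $\sX_k$ is reduced.
\end{defn}

A normalized model is normal by Serre's criterion.
It stays normalized after a finite extension of $K$, because $k$ is perfect.

\begin{lem}\label{counting}
Let $g \colon T \to T$ be a surjective map of sets and $\Xi \subset T$ a finite subset with $g^{-1}(\Xi) \subset \Xi$.
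Then there is $r \geq 1$ such that $(g^r)^{-1}(\xi)=\{\xi\}$ for all $\xi \in \Xi$.
\end{lem}

\begin{proof}
The fibres over the points of $\Xi$ are disjoint non-empty subsets of $\Xi$.
Hence each is a single point, and $g$ permutes $\Xi$.
\end{proof}

We will use Izumi's theorem in the form due to Rees \cite{rees89}: if $\nu$ and $\nu'$ are divisorial valuations centred at the maximal ideal of an excellent normal local domain, then $\nu \leq C\nu'$ on this ring for some constant $C$.

\begin{prop}\label{unique}
If there is an $f$-model, then there is a normalized $f$-model $\sX$ after a finite extension of $K$.
Every normalized $f$-model $\sX$ has the following properties:
\\ \noindent{\rm (1)} $\sX_k$ is geometrically integral, $f^*\sL \simeq \sL^d$, and $f \colon \sX \to \sX$ is finite, and
\\ \noindent{\rm (2)} $\sX$ is the only normalized $f$-model over $O$.
\end{prop}

\begin{proof}
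By the reduced fibre theorem \cite{blr}, the normalization of a suitable base change has reduced special fibre, and $f$ lifts to this normalization.

For a component $E$ of the special fibre of a normal model, let $v_E$ be the corresponding valuation of $K(X)$, scaled so that $v_E(\pi)=1$.
Let $E$ and $E'$ be components of the special fibres of normalized $f$-models $\sX$ and $\sX'$, which may coincide.
We claim that $v_E=v_{E'}$.

The map $f\colon \sX \to \sX$ is surjective, and a preimage of a generic point of $\sX_k$ is a generic point of $\sX_k$.
By Lemma \ref{counting}, after replacing $f$ by an iterate, $v_E$ is the only valuation $w$ with $w \circ f^*=v_E$, and similarly for $v_{E'}$.
Hence the norm along $f$ satisfies
\begin{equation}\label{norm}
v(\Nm h)=d^n v(h) \qquad (h \in K(X)^\times,\ v \in \{v_E,v_{E'}\}).
\end{equation}

Take a normal model $(\sX'',\sL'')$ dominating $\sX$ and $\sX'$.
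We may assume that $\sL''$ extends $L$.
Every component $F$ of $\sX''_k$ defines a divisorial valuation
\[
\textstyle\sum_m s_m \mapsto \min_m\,(v_F(s_m)+m)
\]
on the normal domain $\bigoplus_m H^0(\sX'',\sL''^{m})$, centred at its homogeneous maximal ideal.
After multiplication by a power of $\pi$, a non-zero section $s$ of $L^m$ satisfies $0 \leq \min_F v_F(s)<1$.
So Izumi's theorem gives a constant $C$ such that $|v_E(s)-v_{E'}(s)| \leq Cm$ for all $m \geq 1$ and all such $s$.

Write $h \in K(X)^\times$ as a ratio of two sections of $L^m$.
Since $\Nm(L^d) \simeq \Nm(f^*L) \simeq L^{d^n}$, the function $\Nm(h^d)$ is a ratio of two sections of $L^{md^n}$.
Repeating this $r$ times and using \eqref{norm}, we obtain
\[
d^{r(n+1)}\,|v_E(h)-v_{E'}(h)| \leq 2Cm\,d^{rn}.
\]
Letting $r \to \infty$ proves the claim.

The claim holds after every finite extension of $K$, so $\sX_k$ is geometrically integral.
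As $\sX_k$ is a principal prime divisor, $\Pic(\sX) \to \Pic(X)$ is injective.
Thus $f^*\sL \simeq \sL^d$, and $f$ is finite.

For (2), we may assume that $\sL$ and $\sL'$ both extend $L$.
We have
\[
H^0(\sX,\sL^m)=\{s \in H^0(X,L^m) \mid v_E(s) \geq 0\},
\]
and similarly for $\sX'$.
By the claim, the orders of $s$ measured on the two models differ by $cm$ for a fixed integer $c$.
Hence the two section rings have the same $\Proj$.
\end{proof}

Kunz's theorem \cite{kunz} was extended to contracting endomorphisms in \cite[Theorem 13.3]{aim}: a Noetherian local ring $(A,\m)$ with a flat local endomorphism $\phi$ such that $\phi^r(\m) \subset \m^2$ for some $r$ is regular.
A polarized endomorphism need not be contracting at a totally invariant point, as the well-known example $(x,y) \mapsto (x+y^d,x^d)$ shows.
So we argue differently in the next theorem.

\begin{thm}\label{flat}
A normalized $f$-model $\sX$ is smooth over $O$ if and only if $f \colon \sX \to \sX$ is flat.
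\end{thm}

\begin{proof}
If $\sX$ is smooth, then $f$ is a finite surjection between regular schemes, so it is flat.

Suppose that $f$ is flat and that $\sX_k$ is singular.
Regularity descends along flat local homomorphisms, so every preimage of a singular point of $\sX_k$ is singular.
Let $\eta$ be the generic point of a component of the singular locus of maximal dimension $t<n$.
By Lemma \ref{counting}, we may assume that $f^{-1}(\eta)=\{\eta\}$.
Then $f$ induces a finite flat endomorphism $\phi$ of $(A,\m,\kappa):=\sO_{\sX_k,\eta}$ of rank $d^n$.
Its degree on $\kappa$ is $d^t$, since $f^*\sL \simeq \sL^d$.
Therefore $A_r:=A/\phi^r(\m)A$ has length $d^{r(n-t)}$.

Since $A$ is an isolated singularity essentially of finite type over a field, \cite[Theorem 1.1]{it} gives integers $i,j$ such that $\m^j\Ext^i_A(M,M')=0$ for all finite $A$-modules $M$ and $M'$.
As $A$ is not regular, $\Ext^i_A(\kappa,\kappa) \simeq \kappa^{b}$ with $b>0$.
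Flat base change along $\phi^r$ gives $\Ext^i_A(A_r,A_r) \simeq A_r^{b}$.
Hence $\m^jA_r=0$ for all $r$, and the length of $A_r$ is bounded.
This is a contradiction.
\end{proof}

\begin{defn}\label{cox}
Let $X=\PP^n_K$, and let $\sX$ be a normalized $f$-model.
Let $v$ be the valuation of $\sX_k$ and $H$ the closure of $\{x_0=0\}$.
The class group of $\sX$ is $\Z H$, so $H$ is $\Q$-Cartier and ample.
The \emph{index} of $f$ is the least $N \geq 1$ such that $NH$ is Cartier.
The \emph{Cox ring} of $\sX$ is $R=\bigoplus_{m \geq 0}R_m$, where
\[
R_m:=H^0(\sX,\sO(mH))=\{s \in K[x_0,\ldots,x_n]_m \mid v(s/x_0^m) \geq 0\}.
\]
\end{defn}

By flat descent, the index is unchanged by finite extensions of $K$.
The $O$-algebra $R$ is finitely generated, $\sX=\Proj R$, and $R/\pi R$ is a domain.
Write $f=[F_0:\cdots:F_n]$, scaled so that $v(F_0/x_0^d)=0$.
Since $v \circ f^*=v$, the substitution $x_i \mapsto F_i$ defines an endomorphism $\phi$ of $R$.
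It is finite, because $\phi(R_+)$ has no common zero on $\sX$.

Condition (5) below is handled as in Achinger \cite{achinger} and Yoshikawa \cite[Lemma 2.5]{yoshikawa}, who detect the regularity of a Cox ring by the flatness of an endomorphism.

\begin{prop}\label{criterion}
In the setting of Definition \ref{cox}, the following are equivalent:
\\ \noindent{\rm (1)} $f$ has potential good reduction,
\\ \noindent{\rm (2)} the index of $f$ is one,
\\ \noindent{\rm (3)} $R$ is the symmetric algebra of $R_1$, so that $\sX \simeq \PP^n_O$,
\\ \noindent{\rm (4)} $f \colon \sX \to \sX$ is flat,
\\ \noindent{\rm (5)} $\phi \colon R \to R$ is flat.
\end{prop}

\begin{proof}
Condition (3) implies all the others.
By Proposition \ref{unique}, (1) implies (2), and by Theorem \ref{flat}, (4) implies (2).

The free $O$-modules $\mathrm{Sym}^mR_1$ and $R_m$ have the same rank.
So (3) holds once a basis of $R_1/\pi R_1$ is algebraically independent in $R/\pi R$.

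Assume (2).
Then $H|_{\sX_k}$ is an ample Cartier divisor of degree one with at least $n+1$ independent sections.
In any characteristic, such a polarized variety is geometrically $(\PP^n,\sO(1))$ by \cite[Corollary 4.3]{fujita}.
This gives (3).

Assume (5).
The induced endomorphism of $R/\pi R$ is flat, and it is contracting at the irrelevant ideal because it multiplies degrees by $d$.
By \cite[Theorem 13.3]{aim}, $R/\pi R$ is regular at that ideal, so it is a graded polynomial ring.
Its Hilbert series is $(1-T)^{-n-1}$, so its variables have degree one.
This gives (3).
\end{proof}

\section{Proof of the ``if'' direction}
The power map has index one.
Here we fix $n \geq 2$ and a power $q>1$ of $p$, and construct endomorphisms of index $q$.
The model is a degeneration of the kind introduced by Mori \cite{mori}.
We set
\[
g:=x_2^q-x_0^{q-1}x_1, \qquad z:=\pi^{-q}g, \qquad R:=O[x_0,\ldots,x_n,z] \subset K[x_0,\ldots,x_n],
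\]
and $\sX:=\Proj R$.

\begin{lem}\label{construction}
Let $F=(F_0,\ldots,F_n)$ be a tuple of elements of $R_d$ such that $G:=\pi^{-q}g(F)$ lies in $R$.
Assume that $F_0,\ldots,F_n,G$ have no common zero on $\sX_k$.
Then $F$ defines an endomorphism $f$ of $\PP^n_K$, the scheme $\sX$ is its normalized model, and $f$ has index $q$.
The hypotheses still hold if we add elements of $\pi^{q+1}O[x_0,\ldots,x_n]_d$ to the $F_i$.
\end{lem}

\begin{proof}
The only relation between the generators of $R$ is $g=\pi^qz$.
Hence
\[
R/\pi R=k[x_0,\ldots,x_n,z]/(g).
\]
This is a domain, since $g$ is linear in $x_1$ with coprime coefficients.
So $\sX$ is a normalized model of $\PP^n_K$.
For $s \in R_m$, the number $v(s/x_0^m)$ is the exponent of the largest power of $\pi$ dividing $s$ in $R$.
Thus $R_m=H^0(\sX,\sO(mH))$.

The common zero locus of $F_0,\ldots,F_n,G$ is closed in $\sX$ and misses $\sX_k$, so it is empty.
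Therefore $x_i \mapsto F_i$, $z \mapsto G$ defines a morphism $\sX \to \sX$.

The divisor $qH$ is Cartier, since $x_0^q,\ldots,x_n^q,z$ have no common zero.
Conversely, suppose that $mH$ is Cartier.
For large $j$, some element of $R_{m+qj}$ does not vanish at the point defined by $(\pi,x_0,\ldots,x_n)$.
Such an element involves a pure power of $z$, so $q$ divides $m$.

Finally, the perturbation in the last assertion changes neither $F$ nor $G$ modulo $\pi R$.
\end{proof}

For $K=\Q_2$ and $n=q=\pi=2$, the tuple $F=(x_0^2,\,x_1^2,\,x_0x_1+2z)$ has $G=z(z+x_0x_1)$, so the lemma applies.
This is the example in the introduction.

For the general case we assume that $p \in \pi^qO$.
This is automatic in characteristic $p$, and otherwise it holds after a finite extension of $K$.
For elements $a,b$ of any $O$-algebra, it gives
\begin{equation}\label{binomial}
(a+\pi b)^q \equiv a^q+\pi^qb^q \pmod{\pi^{q+1}}.
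\end{equation}

\begin{thm}\label{if part}
Assume that $p \in \pi^qO$.
Let $d \geq 2$ satisfy $d \equiv 0 \pmod q$ or $d \equiv 1 \pmod{q^2}$.
Then there is a non-empty $\pi$-adically open set of endomorphisms of $\PP^n_K$ of degree $d$ which have $\sX$ as their normalized model.
They have index $q$, and they do not have potential good reduction.
\end{thm}

\begin{proof}
By Lemma \ref{construction} and Proposition \ref{criterion}, it suffices to find one suitable tuple $F$.
We put $F_i:=x_i^d$ for $i \geq 3$.
Note that $x_0=0$ implies $x_2=0$ on $\sX_k$.

If $d=qj$, we put
\[
F_0:=x_0^d, \qquad F_1:=x_1^d, \qquad F_2:=(x_0^{q-1}x_1)^j+\pi z^j.
\]
By \eqref{binomial}, we have $G \in R$ and $G \equiv z^d \pmod \pi$.
So there is no common zero on $\sX_k$.

If $d=q^2j+1$, we put
\begin{gather*}
\alpha:=z^j-x_0^{qj}, \qquad \beta:=z^j-x_1^{qj}, \qquad E:=x_0^d-x_0^{d-1}x_1+x_1^d,\\
F_0:=x_0\alpha^q, \qquad F_1:=x_1\beta^q, \qquad F_2:=x_2\alpha^{q-1}\beta+\pi E.
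\end{gather*}
By \eqref{binomial}, we have $G \in R$ and
\[
G \equiv z(\alpha^{q-1}\beta)^q+E^q \pmod \pi.
\]
Consider a geometric point of $\sX_k$ at which all the $F_i$ vanish.
If $x_0=x_1=0$, then all the $x_i$ vanish, so $z \neq 0$ and $G=z^d \neq 0$.
Otherwise $\alpha\beta=0$, and hence $G=E^q$.
If exactly one of $x_0,x_1$ is zero, then $E \neq 0$.
If neither is zero, then $\alpha=\beta=0$.
In that case $x_0^{d-1}=x_1^{d-1}$ and $E=x_0^d \neq 0$.
Thus $G \neq 0$ in every case.
\end{proof}

\begin{cor}\label{consequences}
Let $n \geq 2$.
\\ \noindent{\rm (1)} If $p \in \pi^qO$, there are endomorphisms $h,\rho$ of $\PP^n_K$ such that $\rho \circ h$ has good reduction and $h \circ \rho$ does not have potential good reduction.
\\ \noindent{\rm (2)} There is an endomorphism of $\PP^n$ over $\F_p(t)$ whose $\overline{\F}_p(t)$-rational periodic points are Zariski dense, and which is not conjugate over $\overline{\F_p(t)}$ to an endomorphism defined over $\overline{\F}_p$.
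\end{cor}

\begin{proof}
We put
\begin{align*}
h&:=[u_0^q:u_1^q:u_0^{q-1}u_1+\pi u_2^q:u_3^q:\cdots:u_n^q],\\
\rho&:=[x_0^q:x_1^q:z:x_3^q:\cdots:x_n^q].
\end{align*}
By \eqref{binomial}, $z \circ h$ has coefficients in $O$ and is congruent to $u_2^{q^2}$ modulo $\pi$.
Hence $h$ extends to a morphism $\PP^n_O \to \sX$.
Also $\rho$ extends to a morphism $\sX \to \PP^n_O$.
So $\rho \circ h$ extends to $\PP^n_O$, while $h \circ \rho$ extends to $\sX$ and has index $q$.
This proves (1).

For (2), take $K=\F_p((t))$ and $\pi=t$.
Then $\rho \circ h=[u_0^{q^2}:\cdots:u_n^{q^2}]$, and every point of $\PP^n(\overline{\F}_p)$ is periodic under this map.
The images of these points under $h$ are Zariski dense, and they are periodic under $h \circ \rho$.
An endomorphism conjugate to one defined over $\overline{\F}_p$ has potential good reduction, so (2) follows from (1).
\end{proof}

\section{Proof of the ``only if'' direction}
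The main step is Theorem \ref{acyclic}, which says that a normalized model has no vanishing cycles.
Lemma \ref{constants} and Lemma \ref{retract} make up for the lack of contraction along totally invariant subvarieties.

Let $\phi$ be a finite injective endomorphism of a Noetherian domain $A$.
We put $\delta(A):=[\Frac A:\phi(\Frac A)]$.
A prime $\p$ is \emph{totally invariant} if $\p$ is the only prime lying over $\p$ along $\phi$.
In this case $\phi$ induces finite injective endomorphisms of $A_\p$ and $A/\p$.
For every $\p A_\p$-primary ideal $\q$, the formula for multiplicities in finite extensions \cite[Theorem 14.8]{matsumura} reads
\begin{equation}\label{degree}
\frac{\delta(A)}{\delta(A/\p)}=\frac{e(\phi(\q)A_\p)}{e(\q)}.
\end{equation}
Taking $\q=\p A_\p$ shows that $\delta(A) \geq \delta(A/\p)$.

\begin{lem}\label{constants}
Let $(D_0,\n_0)$ be a complete Noetherian local domain with coefficient field $k$.
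Let $\phi$ be a finite injective local $k$-endomorphism of $D_0$ with $\phi(\n_0) \subset \n_0^2$.
Then every $h \in \Frac D_0$ with $\phi(h)=h$ is algebraic over $k$.
\end{lem}

\begin{proof}
We may assume that $\dim D_0>0$.
Let $(D,\n)$ be the normalization of $D_0$, to which $\phi$ extends.
Let $\nu_1,\ldots,\nu_s$ be the Rees valuations of $\n$, and put $\nu:=\nu_1$.
Since $\n_0D$ contains a power of $\n$, we have
\begin{equation}\label{contract}
\nu(\phi^r(\n)) \to \infty \qquad (r \to \infty).
\end{equation}

Suppose that $h \in D$.
Then $Q(h) \in \n$ for some non-zero polynomial $Q$ over $k$.
The element $Q(h)$ is fixed by $\phi$, so it is zero by \eqref{contract}.

Suppose that $h \notin D$.
A prime of $D$ lying over a pole of $h$ is again a pole of $h$.
By Lemma \ref{counting}, after replacing $\phi$ by an iterate, some pole $\p$ is totally invariant.
Let $w$ be its valuation.
We have $w \circ \phi=w$, because $w(\phi(h))=w(h) \neq 0$.

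For $0 \neq a \in \n$, put
\[
\overline{\ord}(a):=\lim_{j \to \infty}\ord_\n(a^j)/j=\min_i \nu_i(a)/\nu_i(\n).
\]
By \cite{rees61}, the multiplicity $e(D/aD)$ is a linear combination of the $\nu_i(a)$ with coefficients independent of $a$.
Together with Izumi's theorem, this gives a constant $C$ such that
\[
w(a) \leq e(D/aD) \leq C\,\overline{\ord}(a).
\]

Fix $0 \neq u \in \p$.
Since $D$ is normal, the minimal polynomial of $u$ over $\phi^r(\Frac D)$ gives an equation
\[
u^m+\phi^r(a_1)u^{m-1}+\cdots+\phi^r(a_m)=0 \qquad (a_i \in D).
\]
As $\p$ is totally invariant, all conjugates of $u$ have the value $w(u) \geq 1$ under any extension of $w$.
Hence $w(a_i) \geq i$, and so
\[
\nu(\phi^r(a_i)) \geq \overline{\ord}(a_i)\,\nu(\phi^r(\n)) \geq i\,C^{-1}\nu(\phi^r(\n)).
\]
The equation now yields $\nu(u) \geq C^{-1}\nu(\phi^r(\n))$ for all $r$.
This contradicts \eqref{contract}.
\end{proof}

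Taking a limit of iterates to obtain a retraction is a standard device in dynamics.
What we need is the dimension of its closed fibre.

\begin{lem}\label{retract}
Let $(A,\m)$ be a complete Noetherian local domain dominating $O$, with residue field $k$.
Let $\phi$ be a finite injective local $O$-endomorphism of $A$.
Then $\varepsilon:=\lim_{r}\phi^{r!}$ exists and is a retraction of $A$ onto a complete local $O$-subalgebra $(B,\m_B)$.
After replacing $\phi$ by an iterate, there is a totally invariant prime $P$, minimal over $\m_BA$, such that
\[
\delta(A/P)=\delta(A) \qquad\text{and}\qquad \hgt P=\dim B.
\]
\end{lem}

\begin{proof}
Each ring $A/\m^j$ is finite, so $\phi^{r!}$ induces one and the same idempotent map on it for all large $r$.
This defines $\varepsilon$, which commutes with $\phi$ and does not change when $\phi$ is iterated.
Some iterate of $\phi$ is the identity on $B/\m_B^j$, for every given $j$.
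In particular $\phi|_B$ is an automorphism, and $I:=\m_BA$ satisfies $\phi(I)A=I$.

Put $t:=\dim A/I$, and let $P \supset I$ be a prime with $\dim A/P=t$.
By Lemma \ref{counting}, we may assume that $P$ is totally invariant.
Applying \eqref{degree} to $\q=IA_P$, we get $\delta(A/P)=\delta(A)$.
Since $\varepsilon(\m) \subset P$, we may also assume that $\phi(\m) \subset \m^2+P$.
So Lemma \ref{constants} applies to $A/P$ and every iterate of $\phi$.

We have $\dim A-t=\hgt P \leq \dim B$ by Krull's height theorem.
Suppose that the inequality is strict.
Choose $y_1,\ldots,y_t \in \m$ forming a system of parameters of $A/I$.
The map
\[
B[[Y_1,\ldots,Y_t]] \to A, \qquad Y_i \mapsto y_i,
\]
is finite, and its source has larger dimension than $A$.
So its kernel contains a non-zero series $\sum_\gamma b_\gamma Y^\gamma$.
Let $\fb \subset B$ be the ideal generated by the $b_\gamma$, and choose generators $b_i=b_{\gamma_i}$ among them, with $\gamma_1,\ldots,\gamma_s$ distinct.
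We can write the series as $\sum_i b_i\rho_i$, where the coefficient of $Y^{\gamma_j}$ in $\rho_i \in B[[Y]]$ is $1$ for $i=j$ and $0$ otherwise.
Then the reductions $\bar\rho_i \in k[[Y]]$ are linearly independent over $k$.
Since $\dim A/P=t$, the ring $k[[Y]]$ embeds in $\kappa:=\Frac(A/P)$.
The perfect field $k$ is algebraically closed in $\Frac k[[Y]]$.
Hence the $\bar\rho_i$ remain linearly independent over the algebraic closure $k'$ of $k$ in $\kappa$.

Fix $j \geq 1$, and put $\fb_j:=\fb+\m_B^j$ and $V:=\fb_j/\m_B\fb_j$.
Let $U$ be the kernel of the natural map
\[
V \otimes_k \kappa \to \fb_jA_P/P\fb_jA_P.
\]
It contains $\sum_i b_i \otimes \bar\rho_i$.
Let $\psi$ be an iterate of $\phi$ which is the identity on $B/\m_B^{j+1}$.
Then $\psi$ preserves $\fb_j$ and acts trivially on $V$, so $U$ is stable under $1 \otimes \psi$.
Take the reduced echelon basis of $U$ with respect to a $k$-basis of $V$.
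By its uniqueness, its entries are fixed by $\psi$, so they lie in $k'$ by Lemma \ref{constants}.
Thus $U$ is defined over $k'$.
The independence of the $\bar\rho_i$ over $k'$ then gives $b_i \otimes 1 \in U$ for every $i$.

By Nakayama's lemma, $\fb_jA_P=\m_B^jA_P$.
Hence $\fb \subset \bigcap_j P^jA_P=0$, which is a contradiction.
\end{proof}

\begin{defn}
Fix a prime $\ell \neq p$.
For a Noetherian local ring $C$ dominating $O$, we put
\[
H^i_a(C):=H^i_{\text{\rm \'et}}\bigl(\Spec(C^{\rm sh} \otimes_{O^{\rm sh}} K^{\rm sep}),\Z/\ell^a\bigr).
\]
We say that $C$ is \emph{acyclic} if one positive integer kills $H^i_a(C)$ for all $i>0$ and all $a$.
\end{defn}

We use the following known facts.
Here $\sX$ is a flat $O$-scheme of finite type.

\smallskip
\noindent(F1) For $x \in \sX_k$, the group $H^i_a(\sO_{\sX,x})$ is the stalk of the nearby cycle sheaf $R^i\Psi(\Z/\ell^a)$.
Nearby cycles are constructible \cite[Th.~finitude, 3.2]{sga45}.
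So these groups are finite, and the points at which $\sO_{\sX,x}$ is not acyclic form a constructible set.
It is the set of points at which $R^i\Psi(\Q_\ell)$ has a non-zero stalk for some $i>0$.

\smallskip
\noindent(F2) A regular local homomorphism $C \to C'$ induces isomorphisms $H^i_a(C) \simeq H^i_a(C')$.
This follows from smooth base change and Popescu's theorem (see \cite[Exp.~XIV]{ilo}).

\smallskip
\noindent(F3) Suppose that $C^{\rm sh} \to C'^{\,\rm sh}$ is finite, and flat of constant degree $\delta>0$ after inverting $\pi$.
Then $\delta$ kills the kernel of $H^i_a(C) \to H^i_a(C')$, by the trace map \cite[Exp.~XVII, 6.2.3]{sga4}.
In particular, $C$ is acyclic if $C'$ is.

\smallskip
\noindent(F4) Let $x \in \sX(k)$ and $(A,\m):=\widehat{\sO}_{\sX,x}$.
For all $i$ and $a$ there is $j$ such that two local $O$-endomorphisms of $A$ which agree modulo $\m^j$ act in the same way on $H^i_a(A)$.
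Indeed, by (F2) and Berkovich's comparison theorem \cite[Theorem 3.1]{berkovich}, the natural map from $H^i_a(A)$ to the geometric cohomology of the analytic generic fibre of $\mathrm{Spf}\,A$ is an isomorphism.
The assertion is then his continuity theorem \cite[Theorem 4.1]{berkovich}.

\begin{thm}\label{acyclic}
Let $\sX$ be a normalized $f$-model, and let $\ell \neq p$ be a prime with $\ell>d^n$.
Then $R\Psi(\Q_\ell)=\Q_\ell$.
In particular, $H^i(X_{\overline K},\Q_\ell) \simeq H^i(\sX_{\overline k},\Q_\ell)$ for all $i$.
\end{thm}

\begin{proof}
Since $\sX$ stays normal after every finite extension of $K$, we have $R^0\Psi(\Q_\ell)=\Q_\ell$.
Let $\Sigma \subset \sX_k$ be the set of points whose local ring in $\sX$ is not acyclic.
Suppose that $\Sigma$ is not empty.
We are free to make unramified extensions of $K$ and to iterate $f$.
The degree of an iterate between strictly henselian local rings is a product of integers between $1$ and the original degree $d^n$, so it is prime to $\ell$.

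We first choose a point of $\Sigma$.
By (F3), we have $f^{-1}(\Sigma) \subset \Sigma$.
Let $Z$ be a component of $\overline\Sigma$ of maximal dimension $t$, with generic point $\eta$.
We may assume that $Z$ is geometrically irreducible.
We have $t<n$, since $\sX$ is smooth at the generic point of $\sX_k$.
By (F1) and Lemma \ref{counting}, we may assume that $f^{-1}(\eta)=\{\eta\}$.
Then $f^{-1}(Z)=Z$ by going-down.
The periodic points of a polarized endomorphism are Zariski dense \cite[Theorem 5.1]{fakhruddin}.
So we may assume that there is a fixed point $x \in Z(k) \cap \Sigma$ at which $Z$ is regular, and which lies on no other component of $\overline\Sigma$.

Let $A:=\widehat{\sO}_{\sX,x}$.
It is a normal domain, and $f$ induces a finite injective endomorphism $\phi$ of $A$.
The ideal $\fz \subset A$ of $Z$ is a totally invariant prime.
The ring $A_\fz$ is flat over $\sO_{\sX,\eta}$, and its maximal ideal is generated by that of $\sO_{\sX,\eta}$.
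Applying \eqref{degree} to both $A$ and $\sO_{\sX,\eta}$, we obtain
\begin{equation}\label{transversal}
\frac{\delta(A)}{\delta(A/\fz)}=\frac{\deg f}{\deg (f|_Z)}=d^{\,n-t}>1.
\end{equation}

Take $\varepsilon$, $B$ and $P$ as in Lemma \ref{retract}.
We show that $B$ is not acyclic.
By (F3), $\phi$ acts injectively on the finite group $H^i_a(A)$.
So $\phi^{r!}$ acts as the identity for large $r$, and by (F4) so does $\varepsilon$.
Since $\varepsilon$ factors through $B$, the group $H^i_a(A)$ is a direct summand of $H^i_a(B)$.
The ring $A$ is not acyclic by (F2), hence neither is $B$.

Next we show that $A_P$ is not acyclic.
Let $C$ be its completion and $\kappa$ its residue field.
Write $B=W(k)[[T_1,\ldots,T_m]]/J$.
Let $W'$ be a Cohen ring of $\kappa$, and put $B':=W'[[T_1,\ldots,T_m]]/(J)$.
Since $k$ is perfect, $B \to B'$ is formally smooth, and hence regular by \cite{andre}.
A coefficient map $W' \to C$ extends $B \to C$ to a homomorphism $B' \to C$.
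It is finite, because $P$ is minimal over $\m_BA$.

Retracts of normal domains are normal, and retracts of regular rings are regular \cite{costa}.
So $B$ is normal, and $B[1/\pi]$ is regular because $A[1/\pi]$ is.
It follows that $B'$ is a normal domain and that $B'[1/\pi]$ is regular.
Since
\[
\dim B'=\dim B=\hgt P=\dim C,
\]
the map $B' \to C$ is injective.
After inverting $\pi$, it is a finite extension of regular domains, so it is flat.
By (F2), $B'$ is not acyclic.
By (F3), $C$ is not acyclic, and by (F2) neither is $A_P$.

Let $y \in \sX_k$ be the image of $P$.
The map $\sO_{\sX,y} \to A_P$ is regular, so $y \in \Sigma$.
As $y$ specializes to $x$, it lies in $Z$.
This means that $\fz \subset P$.
Then $P/\fz$ is a totally invariant prime of $A/\fz$, and
\[
\delta(A/\fz) \geq \delta(A/P)=\delta(A).
\]
This contradicts \eqref{transversal}.
The last assertion follows from proper base change.
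\end{proof}

\begin{thm}\label{only if part}
Let $f$ be an endomorphism of $\PP^n_K$ admitting a model.
Then the index of $f$ is a power of $p$.
\end{thm}

\begin{proof}
After extending $K$, let $\sX$, $H$, $R$ and $\phi$ be as in Definition \ref{cox} and the paragraph following it.
Suppose that a prime $\ell \neq p$ divides the index.
Then $\ell$ divides the local Cartier index of $H$ at some closed point of $\sX$.
Let $\p \subset R$ be the homogeneous prime of this point.
If $R_m \not\subset \p$, then $mH$ is Cartier at the point.
Hence $R_m \subset \p$ whenever $\ell \nmid m$.

Put $U:=\Spec R$, and choose a closed point $y \in V(\p) \subset U_k$ other than the vertex.
We may assume that $y$ is $k$-rational and that $O$ contains the group $\Gamma$ of $\ell$-th roots of unity.
This group acts on $U$ through the grading, and it fixes $y$.
It acts freely on $U_K \setminus \{0\}=\mathbb{A}^{n+1}_K \setminus \{0\}$, and $y$ is not in the closure of $0$.
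So $\Gamma$ acts freely on
\[
M:=\Spec(\sO^{\rm sh}_{U,y} \otimes_{O^{\rm sh}} K^{\rm sep}).
\]
The quotient $M/\Gamma$ is the corresponding scheme for $U/\Gamma$, so it has finite cohomology by (F1).
The direct image of $\F_\ell$ under the $\Gamma$-torsor $M \to M/\Gamma$ is a successive extension of $\ell$ copies of $\F_\ell$.
Therefore
\begin{equation}\label{smith}
\chi\bigl(R\Psi(\Q_\ell)_y\bigr)=\chi(M,\F_\ell)=\ell\,\chi(M/\Gamma,\F_\ell).
\end{equation}

On the other hand, let $w$ be a variable of degree one, and extend $\phi$ to $R[w]$ by $w \mapsto w^d$.
Then $\Proj R[w]$ is the normalized model of an endomorphism of $\PP^{n+1}_K$, and it contains $U$ as an open subset.
By Theorem \ref{acyclic}, we have $\chi(R\Psi(\Q_{\ell'})_y)=1$ for every large prime $\ell'$.
For a flat separated $O$-scheme of finite type with smooth equidimensional generic fibre, the Euler characteristic of a stalk of $R\Psi(\Q_{\ell'})$ at a $k$-point does not depend on the prime $\ell' \neq p$ (\cite[Theorem 6.2.2]{mieda}, see also \cite{zheng}).
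So the left-hand side of \eqref{smith} equals one, which is not divisible by $\ell$.
This is a contradiction.
\end{proof}

\end{document}
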